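# A short proof that diagonal Boolean Ramsey numbers are superlinear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajdzica, Hodor and Micek proved that the diagonal Boolean Ramsey number satisfies $R(n)>2^{-13}(n/\ln n)^{3/2}$ for large $n$. We give a short, self-contained proof of the stronger bound $R(n)>n^{3/2}/(23\log_2 n)$.

## 1. Introduction

Let $\mathcal B_n$ be the family of subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. A *copy* of $\mathcal B_n$ in $\mathcal B_N$ is the image of a map $\psi:\mathcal B_n\to\mathcal B_N$ such that $I\subseteq J$ if and only if $\psi(I)\subseteq\psi(J)$. Let $R(n)$ be the least $N$ such that every red–blue coloring of $\mathcal B_N$ contains a monochromatic copy of $\mathcal B_n$.

Axenovich and Walzer [1] showed that $2n\le R(n)\le n^2+2n$. The best known upper bound is $n^2-(1-o(1))n\log_2 n$, due to Axenovich and Winter [2]. The lower bound was raised to $2.02n$ for large $n$ by Winter [6], and to $2.7n-O(1)$ by Ivan and Wessels [4]. Gajdzica, Hodor and Micek [3] then proved that, for large $n$,
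$$R(n)>2^{-13}(n/\ln n)^{3/2}.$$
They credit the proof to ChatGPT-6 Astra. To our knowledge it is the only previous proof of a superlinear bound. We give a simpler proof, which also gains a factor of order $\sqrt{\log n}$.

**Theorem.** *For every sufficiently large $n$,*
$$R(n)>\frac{n^{3/2}}{23\log_2 n}.$$
*In particular, $R(n)>2^{-13}(n/\ln n)^{3/2}$.*

**What is borrowed.** As in [3], a set is blue when it meets every member of a suitable list of random sets. The authors of [3] trace this idea to Talagrand [5]. Our use of Markov's inequality, the binomial estimate in Lemma 2 and the counting of chains are also adapted from [3]. No result of these papers is assumed.

**What is new.** The proof in [3] cuts $\mathcal B_N$ into bands and gives each band its own families of Poisson size. It proves three properties of these families, called (p1)–(p3), and runs an induction through the bands for each color. We simplify this in three ways.

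1. There are no bands and no Poisson variables. One rule colors all sets.
2. There is no induction for red. One extremal choice and one list locate a blue set in any copy.
3. The deletion property (p2) and the chain property (p3) are replaced by one inequality about a single list (Lemma 2), followed by one union bound.

The third change also improves the bound. In [3], each exponentially small factor in the union bound over chains costs $\Theta(\log n)$ deleted points. Here it costs one.

## 2. The coloring

Let $k$ be a sufficiently large integer, and put
$$d=\lceil\log_2k\rceil,\qquad r=\frac{\sqrt k}{8},\qquad N=\left\lfloor\frac{rk}{d}\right\rfloor,\qquad p=\frac{2d}{k},\qquad q=1-p .$$
We will color $\mathcal B_N$ with no monochromatic copy of $\mathcal B_{2k}$.

A *random set* contains each point of $[N]$ independently with probability $p$. It therefore misses (is disjoint from) a given set $S$ with probability $q^{|S|}$. For each length $m\in\{2,4,8,\dots,2^N\}$, take $2N$ lists of $m$ random sets, with all choices independent. This gives $2N^2$ lists, which we regard as labelled.

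A set $S\subseteq[N]$ *hits* a list if it meets every member of the list. It *passes* a list of length $m$ if it hits the list and $mq^{|S|}\ge r$. In words, $S$ was expected to miss at least $r$ members, but it misses none.

> **Color $S$ blue if it passes some list, and red otherwise.**

We use a standard description of copies from [1]. Every copy of $\mathcal B_{2k}$ is the image of an inclusion-preserving map $\phi:2^X\to\mathcal B_N$, where $X\subseteq[N]$, $|X|=2k$, and
$$\phi(A)\cap X=A\qquad\text{for all }A\subseteq X. \tag{1}$$
Indeed, given the map $\psi$ defining the copy, choose $x_i\in\psi(\{i\})\setminus\psi([2k]\setminus\{i\})$ for each $i\in[2k]$. Then $x_i\in\psi(I)$ if and only if $i\in I$. So the $x_i$ are distinct, and identifying $i$ with $x_i$ gives $X$ and $\phi$.

## 3. No red copy

**Lemma 1.** *The probability that there is a red copy of $\mathcal B_{2k}$ is at most $(3/4)^N$.*

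*Proof.* Let $P,Y\subseteq[N]$ be disjoint, with $|Y|\ge k$. Since $2q^{|P|}<2r\le(2q)^N\le 2^Nq^{|P|}$, one of our lengths $m$ satisfies
$$2r\le mq^{|P|}<4r .$$
Call a list of this length *useful* for $(P,Y)$ if at most $16r$ of its members miss $P$ and none misses $P\cup Y$.

The first condition fails with probability at most $1/4$, by Markov's inequality. The second fails with probability at most $4rq^k\le4re^{-2d}\le1/4$. So the probability that none of the $2N$ lists of length $m$ is useful is at most $2^{-2N}$. There are at most $3^N$ pairs $(P,Y)$. Hence, with probability at least $1-(3/4)^N$, every pair has a useful list.

Assume this holds, and take any copy $(X,\phi)$. Choose $A\subseteq X$ to maximize
$$|\phi(A)|-\frac Nk|A| .$$
The maximum is nonnegative, as $A=\emptyset$ shows, so $|A|\le k$. Thus $Y=X\setminus A$ has at least $k$ points, and by (1) it is disjoint from $P=\phi(A)$.

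Take a useful list for $(P,Y)$, of length $m$. From each member that misses $P$, pick a point of $Y$. These points form a set $D$ with $|D|\le16r$. The set $S=\phi(A\cup D)$ contains $P\cup D$, so it hits the list. By the choice of $A$,
$$|S|-|P|\le\frac Nk|D|\le\frac{16r^2}{d}=\frac1{2p}.$$
Bernoulli's inequality gives $q^{|S|-|P|}\ge1/2$, so $mq^{|S|}\ge r$. Thus $S$ passes the list, and the copy contains a blue set. ∎

## 4. No blue copy

Given $X\subseteq[N]$, say that $Q$ passes a list $L$ *with margin $s$* if $Q$ passes $L$, and $Q\setminus D$ hits $L$ for every $D\subseteq X$ with $|D|<s$.

**Lemma 2.** *Fix one of the lists $L$, sets $X,Q\subseteq[N]$ with $|Q\cap X|\ge k$, and $s\in[k]$. The probability that $Q$ passes $L$ with margin $s$ is at most $e^{-rs}$.*

*Proof.* Let $m$ be the length of $L$. We may assume that $mq^{|Q|}\ge r$, since otherwise $Q$ cannot pass $L$. Put $i=\min(s-1,d)$. Then $2^i\ge s$ and $\binom ki\ge(k/d)^i$. For a random set $F$, the probability that $F\cap Q$ is an $i$-element subset of $X$ is
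$$\binom{|Q\cap X|}{i}p^iq^{|Q|-i}\ \ge\ \Big(\frac{kp}{d}\Big)^iq^{|Q|}\ =\ 2^iq^{|Q|}\ \ge\ sq^{|Q|}.$$
If $L$ has such a member $F$, then $D=F\cap Q$ violates the margin condition. So the probability in question is at most $(1-sq^{|Q|})^m\le e^{-rs}$. ∎

**Lemma 3.** *The probability that there is a blue copy of $\mathcal B_{2k}$ tends to $0$ as $k\to\infty$.*

*Proof.* Given a blue copy $(X,\phi)$, we walk down it greedily, starting from $A_1=X$. While $|A_j|>k$, do the following.

- Choose a list $L_j$ that the blue set $Q_j=\phi(A_j)$ passes.
- Let $A_{j+1}$ be a largest subset of $A_j$ such that $|A_{j+1}|=k$ or $\phi(A_{j+1})$ does not hit $L_j$.
- Put $s_j=|A_j|-|A_{j+1}|$.

At each step $k\le|A_{j+1}|<|A_j|$. So the walk stops after some number $t\le k$ of steps, and $s_1+\dots+s_t=k$.

The lists $L_1,\dots,L_t$ are distinct. Indeed, for $j<t$ the set $Q_{j+1}$ does not hit $L_j$, and neither do its subsets $Q_{j+2},\dots,Q_t$.

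Moreover, $Q_j$ passes $L_j$ with margin $s_j$. To see this, let $D\subseteq X$ with $|D|<s_j$. Then $A_j\setminus D$ is larger than $A_{j+1}$, so $\phi(A_j\setminus D)$ hits $L_j$. By (1), this set is contained in $Q_j\setminus D$, which therefore also hits $L_j$.

It remains to take a union bound over the possible records of such a walk. A *record* consists of

- a set $X\subseteq[N]$;
- labels of distinct lists $L_1,\dots,L_t$, and positive integers $s_1,\dots,s_t$ with sum $k$;
- a chain $[N]\supseteq Q_1\supseteq\dots\supseteq Q_t$ with $|Q_j\cap X|\ge k$ for all $j$.

There are at most $2^N$ choices for the first item. There are at most $(2N^2)^k$ for the second, since it is determined by the word of length $k$ in which each $L_j$ in turn is written $s_j$ times. Given $t$, there are at most $(k+1)^N$ for the third, since it is determined by the number of sets $Q_j$ containing each point.

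Fix a record. Distinct lists are independent, so by Lemma 2 the probability that every $Q_j$ passes $L_j$ with margin $s_j$ is at most
$$\prod_{j=1}^te^{-rs_j}=e^{-rk}\le e^{-dN}.$$
Since $e^d\ge k^{1.4}$ and $k$ is large, a blue copy exists with probability at most
$$(2N^2)^k\big(2(k+1)e^{-d}\big)^N\le(2N^2)^k\,2^{-N}.$$
This tends to $0$, because $N\sim k^{3/2}/(8\log_2k)$ and hence $k\log N=o(N)$. ∎

## 5. Proof of the theorem

Let $n$ be large and put $k=\lfloor n/2\rfloor$. By Lemmas 1 and 3, some coloring of $\mathcal B_N$ has no monochromatic copy of $\mathcal B_{2k}$, and hence none of $\mathcal B_n$. Since $d\le\log_2n$ and $8\cdot2^{3/2}<23$, we obtain
$$R(n)\ \ge\ N+1\ >\ \frac{k^{3/2}}{8d}\ >\ \frac{n^{3/2}}{23\log_2n}.\qquad∎$$

## References

[1] M. Axenovich and S. Walzer, *Boolean lattices: Ramsey properties and embeddings*, Order 34 (2017), 287–298.

[2] M. Axenovich and C. Winter, *Diagonal poset Ramsey numbers*. The bound is Corollary 2 there, as quoted in [3].

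[3] K. Gajdzica, J. Hodor and P. Micek, *Diagonal Boolean Ramsey numbers are superlinear*, arXiv:2611.37436 (2026).

[4] M.-R. Ivan and B. A. Wessels, *A new lower bound for the diagonal poset Ramsey numbers*, arXiv:2602.16556 (2026).

[5] M. Talagrand, *How much are increasing sets positively correlated?*, Combinatorica 16 (1996), 243–258.

[6] C. Winter, *Erdős–Hajnal problems for posets*, Order (2025).
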